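\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Uniqueness and nonuniqueness for Chern-Ricci flow]
{Uniqueness and Nonuniqueness for Instantaneously Complete Chern-Ricci Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53E30; Secondary 53C55, 35K96}
\keywords{Chern-Ricci flow, strong uniqueness, nonuniqueness, torsion}

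\begin{abstract}
We prove that an instantaneously complete Chern-Ricci flow is determined by its
initial metric, or by its initial current, if that metric or current is closed
outside a compact set. No reference metric, curvature bound or positivity
condition is needed. We also show that the remaining hypothesis cannot be
removed. In every complex dimension $n\ge2$ there are complete Hermitian metrics
from which uncountably many complete flows emanate. These metrics can be
arbitrarily close to the complex hyperbolic metric, or have torsion decaying at
any prescribed rate, or be Chern-Ricci flat. For torsion with noncompact support
we give two uniqueness classes. One of them is defined by a lower bound for the
evolving metric, and its rate is sharp.
\end{abstract}

\maketitle

\section{Introduction}

Ricci flow is unique on closed manifolds \cite{Ham}, and among complete solutions
of bounded curvature \cite{CZ}. Strong uniqueness asks for the same conclusion
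when the solutions are only assumed to be complete. Chen \cite{Chen} obtained the
first such results, in dimensions two and three. Huang and Peng \cite{HP2}
recently answered his question on flows from Euclidean space in all dimensions.
On surfaces, Topping \cite{Top} showed that an instantaneously complete flow is
determined by its initial metric, whatever that metric is. Topping and Yin
\cite{TY} extended this to Radon measures as initial data. For the K\"ahler-Ricci
flow on compact manifolds, uniqueness from positive currents was studied by
Di Nezza and Lu \cite{DL}.

This paper concerns the Chern-Ricci flow, which is due to Gill \cite{Gill} and to
Tosatti and Weinkove \cite{TW}. Existence theorems on noncompact manifolds can be
found in \cite{LT,HLT}. Our starting point is a theorem of Huang and Peng
\cite[Theorem~1.1]{HP}. They assume that the initial metric $\omega_0$ and a
complete reference metric $\hat\omega$ are K\"ahler outside a compact set, and that
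\begin{equation}\label{eq:HP}
\Ric(\hat\omega)\ge-K\hat\omega,\qquad \omega_0\le C\hat\omega,\qquad
\omega_0-s\Ric(\hat\omega)+\ddb u\ge\beta\hat\omega
\end{equation}
for some $s,\beta>0$ and some bounded smooth $u$. They conclude that
instantaneously complete flows from $\omega_0$ agree up to time $s$. The recent
preprint \cite{KC} removes these assumptions for K\"ahler flows: two
instantaneously complete K\"ahler-Ricci flows with the same weak initial limit
coincide. It is then natural to ask whether Topping's theorem holds for all
Hermitian metrics. We show that it fails in every dimension $n\ge2$, and we give
conditions under which it holds.

We first set up notation. Let $M$ be a connected complex manifold of dimension
$n$. We identify a Hermitian metric $h$ with its form
$\omega=\sqrt{-1}h_{i\bar j}dz^i\wedge d\bar z^j$, and put
$\Ric(\omega)=-\ddb\log\det(h_{i\bar j})$. The Chern-Ricci flow is
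\begin{equation}\label{eq:flow}
\partial_t\omega=-\Ric(\omega).
\end{equation}
It preserves $d\omega$. We write $\nabla$ for the Chern connection of $\omega(t)$,
$T$ for its torsion, and $\mathcal R=\tr_\omega\Ric(\omega)$ for the Chern scalar
curvature. We also write
\[
\Delta f=\tr_\omega\ddb f,\qquad |\partial f|^2=h^{i\bar j}f_if_{\bar j},\qquad
\Box=\partial_t-\Delta .
\]
Distances are measured from a fixed point $o\in M$. The distance of $\omega(t)$ is
$d_t$, and that of a reference metric $\hat\omega$ is $\hat d$. A flow is
instantaneously complete if $\omega(t)$ is complete for all $t>0$.

\begin{theorem}\label{thm:unique}
Let $\omega_1(t)$ and $\omega_2(t)$ be smooth instantaneously complete solutions
of \eqref{eq:flow} on $M\times(0,S]$ which converge to the same current as
$t\to0^+$. Suppose that each of them satisfies one of the following conditions.
\begin{itemize}
\item[(A)] For every $s\in(0,S)$ there is $C_s$ such that
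\[
|T|^2+|\nabla T|\le C_s\log(2+d_t)\quad\text{on } M\times[s,S].
\]
\item[(B)] There is a complete Hermitian metric $\hat\omega$ with bounded torsion
and Riemannian sectional curvature bounded below, and for every $s\in(0,S)$ there
is $C_s$, such that
\[
\tr_{\omega(t)}\hat\omega\le C_s(1+\hat d)\log(2+\hat d)\quad\text{on } M\times[s,S].
\]
\end{itemize}
Then $\omega_1(t)=\omega_2(t)$ for all $t\in(0,S]$.
\end{theorem}

Condition (A) is automatic when the torsion has compact support. So we can delete
the reference metric, all of \eqref{eq:HP}, and the restriction on the time from
the theorem of Huang and Peng.

\begin{corollary}\label{cor:compact}
Let $\omega_0$ be a Hermitian metric, or a positive $(1,1)$-current, such that
$d\omega_0$ has compact support. Then any two smooth instantaneously complete
Chern-Ricci flows from $\omega_0$ agree as long as both exist.
\end{corollary}

The case $d\omega_0=0$ is the uniqueness theorem of \cite{KC}, and we claim no
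novelty for it. The full text of \cite{KC} was not available to us, so we have not
compared the two proofs.

Our second theorem shows that compact support cannot be replaced by bounded
geometry, or by any rate of decay. Let $\mathbb B^n$ be the unit ball, let
$\varrho=-\log(1-|z|^2)$, and let $\omega_{\mathrm H}=\ddb\varrho$ be the complex
hyperbolic metric. Here $d_0$ is the distance of $\omega_0$ from the origin.

\begin{theorem}\label{thm:non}
Let $n\ge2$. In each of the following cases, $\omega_0$ is a complete Hermitian
metric which is the initial value of uncountably many smooth solutions of
\eqref{eq:flow}. These solutions exist and are complete for all $t\ge0$, and no two
of them agree on any interval $[0,S]$ with $S>0$.
\begin{itemize}
\item[(a)] On $\mathbb B^n$, for any $\kappa>0$, we may take
\[
\omega_0=\omega_{\mathrm H}
+\frac{\kappa}{(1+\varrho)^2}\sqrt{-1}\,\partial\varrho\wedge\bar\partial\varrho .
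\]
\item[(b)] On $\mathbb B^n$, for any nonincreasing function
$\xi:[0,\infty)\to(0,\infty)$, we may choose $\omega_0$ with
$|d\omega_0|_{\omega_0}\le\xi(d_0)$.
\item[(c)] On $\mathbb C^n$, for any $\eps>0$, we may choose $\omega_0$ with bounded
sectional curvature and bounded torsion so that each of the flows satisfies, for
every $s>0$,
\[
\tr_{\omega(t)}\omega_0+|T|\le C_s(1+d_0)\log^{1+\eps}(2+d_0)\quad\text{for } t\ge s.
\]
\item[(d)] On $\mathbb C^n$ we may choose $\omega_0$ with $\Ric(\omega_0)=0$ so that
each of the flows is uniformly equivalent to $\omega_0$.
\end{itemize}
\end{theorem}

In (a), the form $\omega_0-\omega_{\mathrm H}$ and each of its hyperbolic covariant
derivatives are $O(\kappa(1+d_0)^{-2})$ for $\kappa\le1$. Moreover \eqref{eq:HP}
holds with $\hat\omega=\omega_{\mathrm H}$ for every $s$. So this metric meets every
hypothesis of \cite[Theorem~1.1]{HP} except that it is not K\"ahler near infinity.
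Part (b) shows that Corollary~\ref{cor:compact} is optimal in terms of the decay of
$d\omega_0$. Part (c) shows that the exponent of the logarithm in (B) cannot be
increased. Part (d) contrasts with the uniqueness theorem of Chau, Li and Tam
\cite{CLT} for K\"ahler flows uniformly equivalent to a reference metric.

We do not know whether (A) is sharp. There is a gap between the torsion growth
allowed there and the almost linear growth in (c). We also do not know whether the
bound on $\nabla T$ is needed.

Here is an outline of the proofs. Huang and Peng bound each potential separately,
using \eqref{eq:HP}. They combine the scalar curvature estimate with a trace
inequality to obtain a quadratic differential inequality. We keep this mechanism
but apply it to the difference $w$ of the two potentials. The function $w$ is a
subsolution of the heat equation of $\omega_1(t)$, of unknown growth. We add a small
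correction whose heat operator contains
$\int_0^t\tr_{\omega_1(t)}\omega_2(\sigma)\,d\sigma$. This term is superlinear in the
corrected function, so no growth assumption is needed.

The examples are $U(n)$-invariant. Torsion allows such a metric to be complete in
the radial direction while it collapses along the complex tangent spaces of the
spheres. The Chern Laplacian then has a strong outward drift, and the potential can
be prescribed at infinity. This resembles the nonuniqueness for fast diffusion on
stochastically incomplete manifolds found by Grillo, Ishige and Muratori \cite{GIM}.
In (a)--(c) the degenerate end is absent at $t=0$. We create it with boundary values
that blow up as $t\to0^+$.

Section~\ref{sec:max} contains the maximum principle. Theorem~\ref{thm:unique} is
proved in Section~\ref{sec:pot}, and its consequences are in
Section~\ref{sec:cons}. Theorem~\ref{thm:non} is proved in Section~\ref{sec:ex},
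which is independent of Sections~\ref{sec:max}--\ref{sec:cons}.

\section{A maximum principle}\label{sec:max}

Conditions (A) and (B) are used only to obtain the following property.

\begin{definition}\label{def:tame}
A smooth solution of \eqref{eq:flow} on $M\times(0,S]$ is \emph{tame} if for each
$s\in(0,S)$ there are $C>0$ and a continuous proper function
$\rho:M\times[s,S]\to[0,\infty)$ with the following property. Near each
$(x,t)\in M\times(s,S]$ there is a smooth function $\bar\rho\ge\rho$ such that, at
$(x,t)$,
\[
\bar\rho=\rho,\qquad \Box\bar\rho\ge-C,\qquad |\partial\bar\rho|^2\le C .
\]
\end{definition}

The first half of the next proof is Perelman's distance estimate
\cite[Lemma~8.3]{Per}, with error terms as in \cite[Proposition~2.1]{HP}.

\begin{lemma}\label{lem:tame}
An instantaneously complete flow satisfying {\rm(A)} or {\rm(B)} is tame.
\end{lemma}

\begin{proof}
Fix $s$. Let $F$ be a smooth nondecreasing function on $[0,\infty)$ with $F=0$ on
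$[0,3]$ and $F(d)=\log\log d$ for large $d$. Then
\begin{equation}\label{eq:F}
\bigl(F'(d)+|F''(d)|\bigr)(1+d)\log(2+d)\le C .
\end{equation}
We take $\rho=F(d)$ for a suitable distance function $d$. Where $d<3$ we may use
$\bar\rho=0$.

Assume (A), and view $g=2h$ as a Riemannian metric. The Levi-Civita and Chern
connections differ by a tensor which is linear in $T$. The Chern curvature has the
K\"ahler symmetries up to terms linear in $\nabla T$; see \cite[Section~2]{SW}.
Hence, with $\Ric_g$ and $\Delta_g$ denoting Riemannian quantities,
\begin{gather*}
\partial_tg=-2\Ric_g+E,\qquad \Delta=\Delta_g+W\cdot\grad_g,\\
|E|\le C_n(|T|^2+|\nabla T|),\qquad |W|\le C_n|T| .
\end{gather*}
Let $d(x,t)=d_{g(t)}(o,x)$. Closed $g(t_0)$-balls are compact, and on each of them
$g(t)\to g(t_0)$ uniformly as $t\to t_0$. So $d$ is continuous and proper on
$M\times[s,S]$. In particular $\Ric_g\le Kg$ on $\{d\le1\}$ for some $K\ge0$.

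Suppose that $\ell=d(x,t)\ge3$. Let $\gamma:[0,\ell]\to M$ be a minimizing
unit-speed $g(t)$-geodesic from $o$ to $x$. Let $\Pi_\sigma$ be parallel transport
from $x$ to $\gamma(\sigma)$, and let $\zeta(\sigma)=\min\{\sigma,1\}$. For $y$ near
$x$ put
\[
\gamma_y(\sigma)=\exp_{\gamma(\sigma)}\bigl(\zeta(\sigma)\Pi_\sigma\exp_x^{-1}y\bigr),
\]
and let $\bar d(y,t')$ be the $g(t')$-length of $\gamma_y$. Then $\bar d$ is smooth
near $(x,t)$, and $\bar d\ge d$ with equality at $(x,t)$. At that point the first and
second variation formulas give $|\partial\bar d|=|\grad_g\bar d|_g=1$ and
\begin{align*}
(\partial_t-\Delta_g)\bar d
&=-(2n-1)-\int_0^1(1-\sigma^2)\Ric_g(\dot\gamma,\dot\gamma)\,d\sigma
+\frac12\int_0^\ell E(\dot\gamma,\dot\gamma)\,d\sigma .
\end{align*}
By (A), $\Box\bar d\ge-C(1+\ell)\log(2+\ell)$. Since
$\Box F(\bar d)=F'\Box\bar d-F''|\partial\bar d|^2$, it follows from \eqref{eq:F}
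that $\bar\rho=F(\bar d)$ has the required properties.

Now assume (B), and take $d=\hat d$. We repeat the construction for the fixed metric
$\hat\omega$, with $\zeta(\sigma)=\max\{\sigma-\ell+1,0\}$. The resulting barrier
$\bar d$ has unit gradient at $x$. Its Riemannian Hessian at $x$ is bounded above,
because the sectional curvature is bounded below. As the torsion of $\hat\omega$ is
bounded, $\ddb\bar d\le C\hat\omega$ at $x$. Therefore
\[
\Box F(\bar d)\ge-C(F'+|F''|)\tr_\omega\hat\omega,\qquad
|\partial F(\bar d)|^2\le C(F')^2\tr_\omega\hat\omega .
\]
We conclude by (B) and \eqref{eq:F}.
\end{proof}

We need the localized maximum principle of \cite[Proposition~2.1]{Chen} and
\cite[Proposition~2.1]{HP} for semicontinuous functions. We prove it with a barrier
of Keller-Osserman type.

\begin{proposition}\label{prop:max}
Let $\omega(t)$ be tame, let $\delta:(0,S]\to(0,\infty)$ be smooth, and let
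$Q:M\times(0,S]\to[-\infty,\infty)$ be upper semicontinuous. Suppose that
\begin{equation}\label{eq:visc}
\Box\Phi(x,t)\le-\delta(t)Q(x,t)^2
\end{equation}
whenever $\Phi$ is smooth near $(x,t)$, the function $Q-\Phi$ has a local maximum at
$(x,t)$, and $Q(x,t)>0$. Then
\[
Q(x,t)\le\Bigl(\int_s^t\delta\Bigr)^{-1}\quad\text{for all } x\in M
\text{ and } 0<s<t\le S .
\]
\end{proposition}

\begin{proof}
Fix $s$, and let $\rho$ and $C$ be as in Definition~\ref{def:tame}. Put
\[
\tilde\rho=\rho+C(t-s),\qquad A(t)=\Bigl(\int_s^t\delta\Bigr)^{-1},\qquad
B=\frac{6C}{\min_{[s,S]}\delta}.
\]
For $L>0$, consider $\Phi=A+B(L-\tilde\rho)^{-2}$ on
$U=\{\tilde\rho<L,\ s<t\le S\}$. The closure of $U$ is compact, so $Q$ is bounded
above on it. Also $\Phi\to\infty$ at $\overline U\setminus U$.

If $Q>\Phi$ somewhere, then $Q-\Phi$ has a positive maximum at some $(x,t)\in U$.
Replacing $\rho$ by $\bar\rho$ gives a smooth function $\bar\Phi\ge\Phi$, and
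$Q-\bar\Phi$ still has a local maximum at $(x,t)$. Since $A'=-\delta A^2$, at this
point
\[
\Box\bar\Phi\ge-\delta A^2-\frac{6BC}{(L-\tilde\rho)^4}\ge-\delta\Phi^2>-\delta Q^2 .
\]
This contradicts \eqref{eq:visc}. So $Q\le\Phi$ on $U$, and we let $L\to\infty$.
\end{proof}

\begin{corollary}\label{cor:scalar}
Along a tame flow, $\mathcal R\ge-n/t$.
\end{corollary}

\begin{proof}
We have $\Box\mathcal R=|\Ric(\omega)|^2\ge\mathcal R^2/n$. Apply
Proposition~\ref{prop:max} to $Q=-\mathcal R$ with $\delta=1/n$, and let $s\to0^+$.
\end{proof}

\section{Potential estimates and uniqueness}\label{sec:pot}

Fix a smooth volume form $\Omega$ on $M$, and let $\Ric(\Omega)=-\ddb\log\Omega$. For
a solution of \eqref{eq:flow} on $M\times(0,S]$, put $u=\log(\omega^n/\Omega)$. Then
\begin{equation}\label{eq:u}
\ddb u=\partial_t\omega+\Ric(\Omega),\qquad
\partial_tu=-\mathcal R=\Delta u-\tr_\omega\Ric(\Omega).
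\end{equation}
If the flow is tame, Corollary~\ref{cor:scalar} gives
\begin{equation}\label{eq:mono}
u(x,\sigma)\ge u(x,t)+n\log(\sigma/t)\quad\text{for } 0<\sigma\le t\le S .
\end{equation}
We will use the following weaker condition:
\begin{equation}\label{eq:L}
u\ge n\log t-C_K\ \text{ on } K\times(0,S],\ \text{ for each compact } K\subset M .
\end{equation}
It holds for tame flows, and for all flows that are smooth up to $t=0$.

We first construct potentials. In dimension one a similar construction appears in
\cite[Section~2]{TY}. A function is quasi-plurisubharmonic if it is locally the sum
of a plurisubharmonic function and a smooth function.

\begin{lemma}\label{lem:pot}
Suppose that \eqref{eq:L} holds and that $\omega(t)$ converges to a current $\Theta$
as $t\to0^+$. For $a\in(0,S]$ define functions with values in $(-\infty,\infty]$ by
\[
\psi(x,a)=\int_0^au(x,\sigma)\,d\sigma,\qquad
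P_a(x)=\int_0^a\sigma u(x,\sigma)\,d\sigma .
\]
Then $-\psi(\cdot,a)$ and $-P_a$ are locally integrable and quasi-plurisubharmonic,
and
\[
\ddb\psi(\cdot,a)=\omega(a)-\Theta+a\Ric(\Omega),\qquad
\ddb P_a\le\vartheta_a:=a\,\omega(a)+\frac{a^2}2\Ric(\Omega).
\]
\end{lemma}

\begin{proof}
On a compact set $K$ we have $u\le C+\tr_{\omega(S)}\omega(t)$. The integral of the
right-hand side over $K$ is bounded in $t$, since the positive forms $\omega(t)$
converge as currents. Together with \eqref{eq:L}, this gives
$u\in L^1(K\times(0,S))$.

For $0<b<a$, \eqref{eq:u} and integration by parts in time give
\begin{align}
\ddb\int_b^au\,d\sigma&=\omega(a)-\omega(b)+(a-b)\Ric(\Omega),\notag\\
\ddb\int_b^a\sigma u\,d\sigma&=\vartheta_a-\vartheta_b-\int_b^a\omega(\sigma)\,d\sigma .
\label{eq:parts}
\end{align}
Both right-hand sides are locally bounded above, uniformly in $b$. By \eqref{eq:L},
on $K$ the two integrals increase as $b\downarrow0$, up to additive constants which
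converge. They also converge in $L^1(K)$. A locally integrable decreasing limit of
plurisubharmonic functions is plurisubharmonic, so the lemma follows on letting
$b\to0^+$.
\end{proof}

The next proposition is the main step. The second flow need not be complete.

\begin{proposition}\label{prop:comp}
Let $\omega_1(t)$ be tame, and let $\omega_2(t)$ be a solution satisfying
\eqref{eq:L}. Suppose that they converge to the same current as $t\to0^+$. Then their
potentials satisfy $\psi_2=\psi_1+w$, where $w$ is smooth on $M\times(0,S]$,
\[
\ddb w=\omega_2-\omega_1,\qquad\text{and}\qquad w\le0 .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:pot}, $\ddb(\psi_2-\psi_1)=\omega_2-\omega_1$ is smooth at $t=S$.
So $\psi_2-\psi_1$ agrees almost everywhere at that time with a smooth function
$w(\cdot,S)$. Quasi-plurisubharmonic functions that agree almost everywhere are
equal, so $\psi_2=\psi_1+w$ at every point. We extend $w$ to $t\in(0,S]$ by
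$\partial_tw=u_2-u_1$. It remains to prove that $w\le0$.

Below, $\Box$, $\Delta$ and $\tr$ refer to $\omega_1(t)$. The inequality
$\log\lambda\le\lambda-1$, applied to the eigenvalues of $\omega_2$ with respect to
$\omega_1$, gives
\begin{equation}\label{eq:sub}
\Box w=\log\frac{\omega_2^n}{\omega_1^n}-\tr\omega_2+n\le0 .
\end{equation}

\emph{Step 1: the corrected function.}
For given $(x,t)$ and $0<\sigma\le t$, put $y(\sigma)=u_2(x,\sigma)-u_1(x,t)+n$. Define
\[
Y=\int_0^t\sigma y\,d\sigma,\qquad J=\int_0^ty_+\,d\sigma,\qquad
I_a=\int_a^t\tr\omega_2(\sigma)\,d\sigma .
\]
By \eqref{eq:mono}, $\psi_1\ge tu_1-nt$. Hence
\begin{equation}\label{eq:wJ}
w\le\int_0^ty\,d\sigma\le J .
\end{equation}
The arithmetic-geometric mean inequality gives
$\tr\omega_2(\sigma)\ge ne^{y/n-1}\ge y_+^2/(6n)$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:IJ}
I_0\ge\frac{J^2}{6nt}.
\end{equation}
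For $0<\eps\le1/S$, let
\[
Q=(1+\eps t)w-\eps Y-2n\eps t^2 .
\]
Wherever $J<\infty$, \eqref{eq:wJ} gives
\begin{equation}\label{eq:QJ}
Q\le\int_0^t\bigl(1+\eps(t-\sigma)\bigr)y\,d\sigma\le2J .
\end{equation}

\emph{Step 2: the differential inequality.}
Let $P_a$ and $\vartheta_a$ be those of the flow $\omega_2$. For $t>a$ we have
$Y=Y_a+P_a$, where
\[
Y_a=\int_a^t\sigma u_2\,d\sigma+\frac{t^2}2(n-u_1)
\]
is smooth. In particular $Q$ is upper semicontinuous. By \eqref{eq:u} and
\eqref{eq:parts},
\begin{align*}
\partial_tY_a&=t(u_2-u_1+n)-\frac{t^2}2\partial_tu_1,\\
\Delta Y_a&=t\tr\omega_2-I_a-\tr\vartheta_a-\frac{t^2}2\partial_tu_1 .
\end{align*}
Therefore
\begin{equation}\label{eq:boxY}
\Box Y_a=t\,\Box w+I_a+\tr\vartheta_a .
\end{equation}

Suppose that $\Phi$ is smooth, that $Q-\Phi$ has a local maximum at $(x,t)$, and that
$Q(x,t)>0$. For $a<t$ write $Q-\Phi=N-\eps P_a$, where
\[
N=(1+\eps t)w-\eps Y_a-2n\eps t^2-\Phi
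\]
is smooth. As $P_a$ does not depend on time, $\partial_tN\ge0$ at $(x,t)$. We also have
$\ddb N\le\eps\vartheta_a$ there. Otherwise Lemma~\ref{lem:pot} would make
$N-\eps P_a$ strictly subharmonic on a small holomorphic disc centred at $x$, with a
finite maximum at the centre. Thus $\Box N+\eps\tr\vartheta_a\ge0$. By \eqref{eq:boxY}
and \eqref{eq:sub},
\[
\Box\Phi\le\Box w+\eps(w-I_a-4nt)\le\eps(w-I_a-4nt).
\]
Let $a\to0^+$. It follows that $I_0$ is finite at $(x,t)$, and hence so is $J$. We now
use \eqref{eq:wJ}, \eqref{eq:IJ}, the inequality $J\le J^2/(12nt)+3nt$, and
\eqref{eq:QJ}. They give
\[
\Box\Phi\le\eps\Bigl(J-\frac{J^2}{6nt}-4nt\Bigr)\le-\frac{\eps J^2}{12nt}
\le-\frac{\eps}{48nt}\,Q^2 .
\]

\emph{Step 3: conclusion.}
By Proposition~\ref{prop:max}, $Q(x,t)\le48n/(\eps\log(t/s))$ for $0<s<t$. Letting
$s\to0^+$, we get $Q\le0$. For each $t$, the function $Y(\cdot,t)$ is finite almost
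everywhere and does not depend on $\eps$. Letting $\eps\to0^+$ gives $w(\cdot,t)\le0$
almost everywhere, and hence everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Both flows are tame by Lemma~\ref{lem:tame}. Proposition~\ref{prop:comp}, applied in
both orders, gives $w=0$. Hence $\omega_1=\omega_2$.
\end{proof}

\section{Consequences}\label{sec:cons}

\begin{proof}[Proof of Corollary~\ref{cor:compact}]
The form $d\omega(t)$ is independent of $t$ and converges to $d\omega_0$, so it equals
$d\omega_0$. Thus $T$ vanishes outside a fixed compact set. Then $T$ and $\nabla T$ are
bounded on each $M\times[s,S]$ with $s>0$, and Theorem~\ref{thm:unique} applies.
\end{proof}

In particular, the Ricci bounds and the time restriction in
\cite[Corollary~1.2]{HP} can be dropped. So can the upper bound on the initial metric
in \cite[Corollary~1.4]{HP}.

When other flows exist, a tame flow is still distinguished among them.

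\begin{corollary}\label{cor:maximal}
Let $\omega(t)$ be a tame flow which is smooth on $M\times[0,S]$.
\begin{itemize}
\item[(i)] Every smooth flow $\tilde\omega(t)$ on $M\times[0,S]$ with the same initial
metric, complete or not, satisfies
\[
\int_0^t\log\frac{\tilde\omega(\sigma)^n}{\omega(\sigma)^n}\,d\sigma\le0
\quad\text{on } M\times[0,S].
\]
\item[(ii)] Every biholomorphism of $M$ which preserves $\omega(0)$ preserves
$\omega(t)$ for all $t$.
\end{itemize}
\end{corollary}

\begin{proof}
Part (i) is Proposition~\ref{prop:comp}. The pullback of a tame flow by a
biholomorphism is tame. Applying that proposition in both orders gives (ii).
\end{proof}

\section{Examples of nonuniqueness}\label{sec:ex}

In this section $n\ge2$ and $r=|z|^2$. We work on $M=\{r<R\}\subset\mathbb C^n$, where
$R=1$ or $R=\infty$. Radial functions are regarded as functions of $r$, and a prime
denotes $d/dr$. Determinants and eigenvalues are taken with respect to $\ddb r$.

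Fix a smooth function $\tau\ge0$ on $[0,R)$ which is positive near $R$. For radial
$\varphi$, put
\[
\omega_\varphi=\tau\sqrt{-1}\,\partial r\wedge\bar\partial r+\ddb\varphi .
\]
This form has a tangential eigenvalue $p$, of multiplicity $n-1$, and a radial
eigenvalue $q$:
\begin{equation}\label{eq:pq}
p=\varphi',\qquad q=(rp)'+r\tau,\qquad \det\omega_\varphi=p^{n-1}q .
\end{equation}
We have $d\omega_\varphi=-\tau\,dr\wedge\ddb r$. So if $\omega_\varphi>0$, then for a
dimensional constant $c_n$,
\begin{equation}\label{eq:tors}
|d\omega_\varphi|_{\omega_\varphi}=c_n\frac{\tau}{p}\sqrt{\frac rq}\,.
\end{equation}
If $\omega_\varphi>0$ and $\partial_t\varphi=\log\det\omega_\varphi$, then
$\omega_\varphi$ solves \eqref{eq:flow}.

Let $\mu$ be a smooth positive function on $[0,R)$ with $\mu=1$ near $0$ and
$\mu=(r\tau)^{-1/(n-1)}$ near $R$. We assume throughout that
\begin{equation}\label{eq:H}
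\int^R\!\sqrt\tau\,dr=\int^R\! r\tau\,dr=\infty,\qquad \int^R\!\mu\,dr<\infty,\qquad
\lim_{r\to R}\frac{(r\mu)'}{r\tau}=0 .
\end{equation}
Let $\omega_\infty$ be the metric with tangential eigenvalue $\mu$ and radial
eigenvalue $\mu^{1-n}$. Near $R$ it satisfies $|\partial r|^2=1/\tau$. So
$\int^r\sqrt\tau$ is a proper function with bounded gradient, and $\omega_\infty$ is
complete.

The first lemma shows that a bounded volume form forces completeness. This is where
the torsion is used.

\begin{lemma}\label{lem:ode}
For each $\Lambda\ge1$ there is $C$ with the following property. If $r_1<R$, and if
$\omega_\varphi>0$ and $\Lambda^{-1}\le\det\omega_\varphi\le\Lambda$ on $\{r\le r_1\}$,
then on that set
\[
C^{-1}\omega_\infty\le\omega_\varphi\le C\omega_\infty .
\]
The constant $C$ does not depend on $r_1$ or $\varphi$.
\end{lemma}

\begin{proof}
Let $m=\det\omega_\varphi$. It suffices to bound $p/\mu$ above and below. By
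\eqref{eq:pq},
\begin{equation}\label{eq:ode}
(rp)'=mp^{1-n}-r\tau .
\end{equation}
The right-hand side decreases in $p$. So a supersolution $\bar p$ with
$r(p-\bar p)\le0$ at the left endpoint of an interval stays above $p$, and similarly
for subsolutions. At $r=0$ the endpoint condition is automatic. The constant
$\Lambda^{1/n}$ is a supersolution. On any fixed interval $[0,r_*]$ with $r_*<R$, small
positive constants are subsolutions. This gives the bounds away from $R$.

Choose $L\ge1$ with $\Lambda L^{1-n}\le1/4$. Then choose $r_*$ so that
$\mu^{1-n}=r\tau$ and $L|(r\mu)'|\le r\tau/4$ on $[r_*,R)$. For small $\delta>0$,
\[
(r\delta\mu)'\le r\tau\le(\Lambda^{-1}\delta^{1-n}-1)\,r\tau
\quad\text{on } [r_*,R).
\]
So $\delta\mu$ is a subsolution there, and it lies below $p$ at $r_*$ if $\delta$ is
small. This gives the lower bound.

At points of $[r_*,r_1]$ where $p\ge L\mu$, \eqref{eq:ode} gives
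\[
\bigl(r(p-L\mu)\bigr)'\le-r\tau/2 .
\]
By \eqref{eq:H} there is $r_{**}<R$ with
$\int_{r_*}^{r_{**}}r\tau\,dr>2r_*\Lambda^{1/n}$. Since $p(r_*)\le\Lambda^{1/n}$, we get
$p\le L\mu$ on $[r_{**},r_1]$. This gives the upper bound.
\end{proof}

Let $\varphi_0$ be smooth and radial, with $\varphi_0(0)=0$ and
$\omega_0:=\omega_{\varphi_0}>0$ on $M$. Choose $r_k\uparrow R$, and consider the
problems
\begin{equation}\label{eq:dir}
\begin{cases}
\partial_t\varphi_k=\log\det\omega_{\varphi_k},\quad \omega_{\varphi_k}>0
&\text{on } \{r\le r_k\}\times[0,\infty),\\
\varphi_k(\cdot,0)=\varphi_0,\quad \varphi_k(r_k,t)=f_k(t).
\end{cases}
\end{equation}
The equation and $\varphi_0$ determine a formal Taylor series in $t$ at $r=r_k$. We
call $f_k\in C^\infty[0,\infty)$ \emph{compatible} if this is its Taylor series at
$t=0$. Put $u_k=\partial_t\varphi_k$. Then $\Box u_k=0$, where $\Box$ is the operator
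of $\omega_{\varphi_k}$.

\begin{lemma}\label{lem:dir}
Suppose that each $f_k$ is compatible.
\begin{itemize}
\item[(i)] Problem \eqref{eq:dir} has a smooth radial solution.
\item[(ii)] Suppose that on each compact subset of $M\times[0,\infty)$ the functions
$u_k$ are uniformly bounded for large $k$. Then a subsequence of $\varphi_k$ converges
in $C^\infty_{\rm loc}(M\times[0,\infty))$ to a function $\varphi$, and
$\omega_\varphi$ is a Chern-Ricci flow from $\omega_0$.
\item[(iii)] Suppose in addition that, at some time $t$, $|u_k|\le\Lambda$ on
$\{r\le r_k\}$ for large $k$ and $f_k(t)\to f(t)$. Then $\omega_\varphi(t)$ is
equivalent to $\omega_\infty$, with a constant depending only on $\Lambda$ and the
fixed data $n,\tau,\mu$. Moreover $\varphi(r,t)\to f(t)$ as $r\to R$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The equation is strictly parabolic at $\varphi_0$, and the compatibility
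conditions of all orders hold. So the inverse function theorem gives a smooth solution
for a short time. It is radial by uniqueness.

On a bounded interval of existence, the maximum principle bounds $|u_k|$ in terms of
$\log\det\omega_0$ and $f_k'$. By Lemma~\ref{lem:ode}, $p$ and $q$ stay between
positive constants. Since $r\varphi_k''=q-p-r\tau$, the real Hessian of $\varphi_k$ is
bounded. The equation is concave and, by these bounds, uniformly parabolic. The
interior and boundary estimates of Evans and Krylov \cite[Chapter~XIV]{Lie}, followed
by Schauder estimates, bound all derivatives. Hence the solution continues for all
time.

(ii) By Lemma~\ref{lem:ode}, the metrics $\omega_{\varphi_k}$ are locally uniformly
equivalent to $\omega_0$. Under this assumption, \cite[Theorem~1.1]{SW} gives local
bounds, up to $t=0$, for the first derivatives of the metric and for its Chern
curvature. So the metrics are locally uniformly Lipschitz in space and time. The
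initial value $\varphi_0$ is smooth and fixed. Schauder estimates for the
differentiated equation therefore give local bounds on all derivatives up to $t=0$.

(iii) The first assertion follows from Lemma~\ref{lem:ode}. That lemma also gives
\[
0\le f_k(t)-\varphi_k(r,t)=\int_r^{r_k}\varphi_k'\le C\int_r^R\mu .
\]
Let $k\to\infty$ and then $r\to R$, using \eqref{eq:H}.
\end{proof}

We can now prescribe the potential at infinity, even though it is initially infinite
there.

\begin{proposition}\label{prop:family}
Suppose that $\det\omega_0\ge1$ and that $\varphi_0(r)\to\infty$ as $r\to R$. For every
$\lambda>0$ there is a smooth Chern-Ricci flow $\omega_\lambda(t)$ on
$M\times[0,\infty)$ with initial metric $\omega_0$ and the following properties. For
each $s>0$ it is uniformly equivalent to $\omega_\infty$ on $M\times[s,\infty)$. For
each $t>0$,
\begin{equation}\label{eq:limit}
\lim_{r\to R}\Bigl(\varphi_0+\int_0^t\log\det\omega_\lambda(\sigma)\,d\sigma\Bigr)
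=\frac\lambda{\sqrt t}.
\end{equation}
In particular these flows are instantaneously complete, and no two of them agree on an
interval $[0,S]$ with $S>0$.
\end{proposition}

\begin{proof}
\emph{Step 1: the boundary values.}
Define $\delta_k\to0$ by $\lambda\delta_k^{-1/2}=\varphi_0(r_k)$. By Borel's lemma there
is a smooth function $e_k$, with $e_k(0)=0$, such that
\[
f_k(t)=\lambda(t+\delta_k)^{-1/2}+e_k(t)
\]
is compatible. We multiply $e_k$ by a cutoff function at a small enough scale. We may
then assume that $e_k$ is supported in $[0,1/k]$ and that $|e_k|+t|e_k'|\le1$. Hence
\begin{equation}\label{eq:fk}
f_k-t|f_k'|\ge\frac\lambda2(t+\delta_k)^{-1/2}-1 .
\end{equation}
Let $\varphi_k$ be the solution of \eqref{eq:dir}.

\emph{Step 2: a bounded comparison function.}
Fix $r_1\in(0,R)$. We claim that there is a bounded smooth radial function $v$ on $M$
with
\[
0\le v\le\varphi_0,\qquad v=\varphi_0\ \text{ on }\{r\le r_1\},\qquad
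\omega_v>0,\qquad\det\omega_v\ge1 .
\]
Choose a bounded smooth function $m$ with $1\le m\le\det\omega_0$ and $m=\det\omega_0$
near $[0,r_1]$. Let $p$ be the solution of \eqref{eq:ode} which equals $\varphi_0'$ on
$[0,r_1]$. By Lemma~\ref{lem:ode} it extends to $[0,R)$ and is comparable to $\mu$.
Since $\varphi_0'$ is a supersolution, $p\le\varphi_0'$. So $v=\int_0^rp$ has the stated
properties.

\emph{Step 3: the volume form.}
Consider
\[
H_\pm=\varphi_k-v\pm tu_k+Nt .
\]
Write $\omega=\omega_{\varphi_k}$. We have $\Box u_k=0$ and
$\Delta(\varphi_k-v)=n-\tr_\omega\omega_v$. Hence
\[
\Box H_\pm=(1\pm1)u_k-n+\tr_\omega\omega_v+N\ge(1\pm1)u_k+ne^{-u_k/n}-n+N .
\]
The right-hand side is nonnegative if $N$ exceeds a dimensional constant. At $t=0$ we
have $H_\pm=\varphi_0-v\ge0$. At $r=r_k$, \eqref{eq:fk} gives
\[
H_\pm\ge\frac\lambda2(t+\delta_k)^{-1/2}-1-\sup v+Nt .
\]
Choose $t_1>0$ with $\frac\lambda2(2t_1)^{-1/2}\ge1+\sup v$, and then $N$ with
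$Nt_1\ge1+\sup v$. The last expression is nonnegative for all $t\ge0$ once
$\delta_k\le t_1$. By the maximum principle, for all large $k$,
\begin{equation}\label{eq:key}
t|u_k|\le\varphi_k-v+Nt\quad\text{on }\{r\le r_k\}\times[0,\infty).
\end{equation}
The function $\varphi_k$ increases in $r$, so $\varphi_k\le f_k$. Thus
\begin{equation}\label{eq:global}
|u_k|\le\lambda t^{-3/2}+t^{-1}+N\quad\text{on }\{r\le r_k\}\times(0,\infty).
\end{equation}

\emph{Step 4: estimates up to $t=0$.}
On $\{r<r_1\}$ consider the plurisubharmonic function $G=-(n+1)\log(r_1-r)$. The
tangential eigenvalue of $\ddb G$ is $O((r_1-r)^{-1})$, and its radial eigenvalue is
$O((r_1-r)^{-2})$. So there is $C_1$ with $G+C_1\ge0$ and
\[
\log\det(\omega_0+2\ddb G)<G+C_1 .
\]
For $0<\delta\le1$ and $0\le t\le1$, the function $\varphi_0+(t+\delta)(G+C_1)$ is
therefore a strict supersolution of the equation in \eqref{eq:dir}. It lies above
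$\varphi_0$ at $t=0$, and it tends to $+\infty$ as $r\to r_1$. So it lies above
$\varphi_k$ when $r_k>r_1$.

Letting $\delta\to0^+$, we get $\varphi_k-v\le t(G+C_1)$ on $\{r<r_1\}\times[0,1]$,
because $v=\varphi_0$ there. By \eqref{eq:key}, $|u_k|\le G+C_1+N$ on this set.

Since $r_1$ was arbitrary, this bound and \eqref{eq:global} verify the hypothesis of
Lemma~\ref{lem:dir}(ii). By \eqref{eq:global}, part (iii) applies at every $t>0$, with
$f(t)=\lambda t^{-1/2}$. This gives the flow $\omega_\lambda$ and \eqref{eq:limit}. The
left-hand side of \eqref{eq:limit} depends only on the flow on $[0,t]$, so different
values of $\lambda$ give different flows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:non}]
In (a)--(c) we apply Proposition~\ref{prop:family}. In each of these cases
$\ddb\varphi_0\ge\ddb r$, so $\det\omega_0\ge1$. Also $q\ge r\tau$ for $\omega_0$, so
$\omega_0$ is complete by \eqref{eq:H}.

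(a) Take $R=1$, $\varphi_0=\varrho$ and $\tau=\kappa(1-r)^{-2}(1+\varrho)^{-2}$. Then
$\sqrt\tau\,dr=\sqrt\kappa\,d\varrho/(1+\varrho)$. Near $r=1$ the function $\mu$ is
bounded and $(r\mu)'=O((1-r)^{-1})$. So \eqref{eq:H} holds.

The derivative bounds stated after the theorem follow from the identities
$\varrho_{i\bar j}=h_{i\bar j}$, $\nabla_i\varrho_j=-\varrho_i\varrho_j$ and
$|\partial\varrho|^2=r$, which hold for $\omega_{\mathrm H}$.

(b) Take $R=1$ and $\tau=\kappa(1-r)^{-2}$ with $0<\kappa\le1$. Again \eqref{eq:H}
holds. Let $a_j=1-2^{-j}$ for $j\ge1$, and let $J_j\ge1$ be constants to be chosen. Let
$\beta_j\ge0$ be a smooth function with integral $J_j$, supported in
$(a_j-4^{-j}/J_j,\,a_j)$. Define $\varphi_0$ by
\[
\varphi_0'=\frac1{1-r}+\frac1r\int_0^r\sum_j\beta_j .
\]
Then $q=(1-r)^{-2}+r\tau+\sum_j\beta_j$. By the Cauchy-Schwarz inequality,
$\int\sqrt{\beta_j}\le2^{-j}$. Measuring along rays, we get
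\[
d_0\le C\int_0^r\sqrt{q(a)/a}\,da\le C_0(1+\varrho),
\]
where $C_0$ does not depend on $\kappa$ or the $J_j$.

By \eqref{eq:tors}, $|d\omega_0|\le c_n\sqrt\kappa/((1-r)\varphi_0')$. On $[0,1/2]$ this
is at most $c_n\sqrt\kappa$, and there $d_0\le2C_0$. On $[a_j,a_{j+1}]$ it is at most
$c_n2^{j+1}/J_j$, and there $d_0\le C_0(j+2)$. We choose $\kappa$ and $J_j$ so that
\[
c_n\sqrt\kappa\le\xi(2C_0),\qquad c_n2^{j+1}/J_j\le\xi\bigl(C_0(j+2)\bigr).
\]

(c) Take $R=\infty$ and
\[
\tau=(e+r)^{n-2}\bigl(\log(e+r)\bigr)^{(1+\eps)(n-1)},\qquad \varphi_0'=\sqrt\tau .
\]
We write $\asymp$ for comparability as $r\to\infty$. Then
$\mu\asymp r^{-1}(\log r)^{-1-\eps}$, and \eqref{eq:H} holds. The metric $\omega_0$ has
$p=\sqrt\tau$ and $q=(1+o(1))r\tau$. So its torsion is bounded by \eqref{eq:tors}, and
$d_0\asymp r\sqrt\tau$.

Away from the origin, $\omega_0$ has the form $d\sigma^2+A^2\eta^2+B^2g_{\rm FS}$. Here
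$\eta$ is the connection form of the Hopf fibration, and $A^2$ and $B^2$ are constant
multiples of $rq$ and $rp$. Also $d/d\sigma$ is a constant multiple of
$A^{-1}r\,d/dr$. By the structure equations, the curvature in an adapted orthonormal
frame is a polynomial in $A/B^2$, $B^{-2}$, and the first two $\sigma$-derivatives of
$\log A$ and $\log B$. We have $A\asymp B^2\asymp r\sqrt\tau\to\infty$. The first two
derivatives of $\log A$ and $\log B$ with respect to $\log r$ are bounded. Hence the
curvature is bounded.

For $t\ge s$ the flows are uniformly equivalent to $\omega_\infty$, so they have
$p\asymp\mu$ and $q\asymp r\tau$. By \eqref{eq:tors}, both
$\tr_{\omega(t)}\omega_0$ and $|T|$ are comparable to
\[
\sqrt\tau/\mu\asymp r\sqrt\tau\,(\log r)^{1+\eps}\asymp d_0(\log d_0)^{1+\eps}.
\]

(d) Take $\tau$ as in (c), cut off so that it vanishes near $r=0$. Let $\varphi_0'$ be
the solution of \eqref{eq:ode} with $m=1$ which equals $1$ near $r=0$. By
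Lemma~\ref{lem:ode} it exists on $[0,\infty)$, and $\omega_0$ is equivalent to
$\omega_\infty$. So $\omega_0$ is complete, $\det\omega_0=1$, and $\varphi_0$ has a
finite limit $\varphi_0(\infty)$.

The formal solution of \eqref{eq:dir} is now constant in time. Hence
$f_k=\varphi_0(r_k)+\lambda e^{-1/t}$ is compatible for every $\lambda\in\mathbb R$. By
the maximum principle, $|u_k|\le|\lambda|\sup_t|(e^{-1/t})'|$. Lemma~\ref{lem:dir} gives
a flow which is uniformly equivalent to $\omega_0$, and whose potential tends to
$\varphi_0(\infty)+\lambda e^{-1/t}$ at infinity. As before, different values of
$\lambda$ give different flows on every interval $[0,S]$.
\end{proof}

\begin{remark}
Chen's lower bound for the scalar curvature also fails for complete Chern-Ricci flows.
Suppose that a flow from Proposition~\ref{prop:family} satisfied $\mathcal R\ge-C/t$ on
$M\times(0,S]$. Then, as in \eqref{eq:mono},
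\[
\int_0^S\log\det\omega_\lambda(\sigma)\,d\sigma\ge S\log\det\omega_\lambda(S)-CS .
\]
The right-hand side is bounded on $M$, while $\varphi_0\to\infty$. This contradicts
\eqref{eq:limit}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CLT} A. Chau, K.-F. Li and L.-F. Tam, \emph{Longtime existence of the
K\"ahler-Ricci flow on $\mathbb C^n$}, Trans. Amer. Math. Soc. \textbf{369} (2017).

\bibitem{Chen} B.-L. Chen, \emph{Strong uniqueness of the Ricci flow}, J. Differential
Geom. \textbf{82} (2009).

\bibitem{CZ} B.-L. Chen and X.-P. Zhu, \emph{Uniqueness of the Ricci flow on complete
noncompact manifolds}, J. Differential Geom. \textbf{74} (2006).

\bibitem{DL} E. Di Nezza and C. H. Lu, \emph{Uniqueness and short time regularity of the
weak K\"ahler-Ricci flow}, Adv. Math. \textbf{305} (2017).

\bibitem{Gill} M. Gill, \emph{Convergence of the parabolic complex Monge-Amp\`ere
equation on compact Hermitian manifolds}, Comm. Anal. Geom. \textbf{19} (2011).

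\bibitem{GIM} G. Grillo, K. Ishige and M. Muratori, \emph{Nonlinear characterizations of
stochastic completeness}, arXiv:1806.03105.

\bibitem{Ham} R. S. Hamilton, \emph{Three-manifolds with positive Ricci curvature},
J. Differential Geom. \textbf{17} (1982).

\bibitem{HLT} S. Huang, M.-C. Lee and L.-F. Tam, \emph{Instantaneously complete
Chern-Ricci flow and K\"ahler-Einstein metrics}, Calc. Var. Partial Differential
Equations \textbf{58} (2019).

\bibitem{HP} S. Huang and Z. Peng, \emph{Strong uniqueness for instantaneously complete
Chern-Ricci flow}, arXiv:2610.08233.

\bibitem{HP2} S. Huang and Z. Peng, \emph{Pseudolocality and strong uniqueness for
complete Ricci flows}, arXiv:2610.18364.

\bibitem{KC} \emph{K\"ahler-Ricci flow from positive closed currents on noncompact
complex manifolds}, preprint, arXiv:2612.49307.

\bibitem{LT} M.-C. Lee and L.-F. Tam, \emph{Chern-Ricci flows on noncompact complex
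manifolds}, J. Differential Geom. \textbf{115} (2020).

\bibitem{Lie} G. M. Lieberman, \emph{Second order parabolic differential equations},
World Scientific, 1996.

\bibitem{Per} G. Perelman, \emph{The entropy formula for the Ricci flow and its
geometric applications}, arXiv:math/0211159.

\bibitem{SW} M. Sherman and B. Weinkove, \emph{Local Calabi and curvature estimates for
the Chern-Ricci flow}, New York J. Math. \textbf{19} (2013), arXiv:1301.1622.

\bibitem{Top} P. M. Topping, \emph{Uniqueness of instantaneously complete Ricci flows},
Geom. Topol. \textbf{19} (2015).

\bibitem{TY} P. M. Topping and H. Yin, \emph{Uniqueness of Ricci flows from nonatomic
Radon measures on Riemann surfaces}, arXiv:2306.08398.

\bibitem{TW} V. Tosatti and B. Weinkove, \emph{On the evolution of a Hermitian metric by
its Chern-Ricci form}, J. Differential Geom. \textbf{99} (2015).

\end{thebibliography}

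\end{document}
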